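\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Chilean configurations of arbitrary index}
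\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give canonical projective models and equations for all Halphen fibrations with four triangular fibers, of every index $m\ge 2$ and in every characteristic. If the multiple fiber has smooth support and $3\nmid m$, the fibration comes from a unique configuration of $9$ points and $12$ plane curves of degree $m$; for $m=2$ this is the theorem of Dolgachev, Laface, Persson and Urz\'ua. If the support is smooth and $3\mid m$, no such plane configuration exists, and its place is taken by $3$ points and $12$ curves of degree $m$ on a cyclic cubic surface. One further family accounts for multiple triangles. We also answer a question of the same authors: the sharp bound for the intersection number of two $(-1)$-curves on an extremal Halphen surface of index $m\ge2$ is $\lfloor(3m^2-2m+1)/2\rfloor$.
\end{abstract}

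\maketitle

\section{Introduction}

The singular members of the Hesse pencil of cubics are four triangles, whose $12$ sides form the Hesse configuration together with the $9$ base points. Dolgachev, Laface, Persson and Urz\'ua \cite{DLPU} found a counterpart among Halphen pencils of index $2$: a pencil of sextics with four members that split into three conics. They named the resulting $12$ conics and $9$ points the Chilean configuration. Their main theorem \cite[Theorem 5.6]{DLPU} says that, in characteristic different from $2$ and $3$, every Halphen surface of index $2$ with four triangular fibers, none of them multiple, comes from such a configuration.

Here we remove the restrictions on the index, on the multiple fiber and on the characteristic. We prove in Theorem \ref{main} that the Halphen surfaces of index $m\ge2$ with four triangular fibers are exactly the following, and that there are none in characteristic $3$.
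\begin{itemize}
\item[(i)] For $3\nmid m$: the plane blown up at the nine flexes of a smooth cubic, translated by a point of order $m$.
\item[(ii)] For $3\mid m$: a smooth cyclic cubic surface blown up at the points $p$, $p+mp$, $p+2mp$ of its ramification curve, where $p$ has order $3m$.
\item[(iii)] For $m$ not divisible by the characteristic: the plane blown up at nine explicit points of a triangle, depending on a primitive $m$-th root of unity.
\end{itemize}
In each case the model is canonical, and all components of the non-multiple triangles have degree $m$. The surfaces (ii) have no plane model with this property. So the literal analogue of the Chilean theorem holds if and only if $3\nmid m$. We also write down the pencils. In case (i) a reducible member is the trace of a product of $2m$ explicit $3\times3$ matrices.

The surfaces (i), and a plane example of index $3$, were constructed in \cite[\S7]{DLPU}, with no converse and no equation for the pencil. The surface (iii) of index $2$ appears in \cite[Remark 5.3]{DLPU}. The $12$ conics were also found by Kohel, Roulleau and Sarti \cite{KRS} (see also \cite[\S5]{Barth}) and were studied in \cite{PS}. Explicit pencils of index $2$ with other fibers are given in \cite{Zan}. The theory of torsors classifies Halphen surfaces abstractly, by a fiber of the jacobian fibration and a torsion class on it \cite[Chapter 4]{CDL}; what is added here is their projective geometry. Our starting point is the description of $(-1)$-curves by lattice points, due to Harbourne and Miranda \cite{HM} and to Laface and Testa \cite{LT}.

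The ground field $\Bbbk$ is algebraically closed, and $m\ge2$ throughout.

Section 2 collects what we need about Halphen surfaces. The three families are constructed in Section 3, and Section 4 shows that there are no others. Section 5 contains the equations. Section 6 extends the existence of a symmetric model to arbitrary jacobian fibrations. In Section 7 we compute automorphism groups, count $(-1)$-curves, and answer the question of \cite[Remark 6.13]{DLPU} on their intersection numbers.

\section{Halphen pencils}

A \emph{Halphen surface} is a smooth projective rational surface $S$ with a relatively minimal fibration whose general fiber is a smooth curve of genus one. We recall some standard facts, see \cite[\S2]{CD} and \cite[Chapter 4]{CDL}. Put $f=-K_S$. Then $f^2=0$, and the fibration is given by $|mf|$, where $m$ is the \emph{index}. The system $|f|$ has a single member $F_0$, the only multiple fiber is $mF_0$, and $\tau=\calO_{F_0}(f)$ has order $m$. Conversely, suppose that a rational surface has an anticanonical curve which is smooth of genus one or a triangle of $(-2)$-curves, with normal bundle of order $m$. Then it is a Halphen surface of index $m$. The Euler numbers of the fibers add up to at most $12$.

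We have $f^\perp/\bbZ f\cong\sfE_8$. A \emph{root} is a class in $f^\perp$ of square $-2$. Let $V\subset f^\perp$ be generated by the components of all fibers, and $\Lambda\subset V$ by those of the fibers other than $mF_0$. The surface is \emph{extremal} if the root lattice $\bar V=V/\bbZ f$ has rank $8$. Let $Q\subset f^\perp$ consist of the classes orthogonal to every component of $F_0$. Then $Q\cap V=\Lambda+\bbZ f$, and the restriction map
\[
\res\colon Q\to\Pic^0(F_0)
\]
vanishes on $\Lambda$. The next lemma is known, see \cite{HM,LT}.

\begin{lemma}\label{basic}
\textup{(a)} If $D\cdot f=1$ and $D\cdot R\ge0$ for every $(-2)$-curve $R$, then exactly one class in $D+\bbZ f$ is the class of a $(-1)$-curve.

\textup{(b)} If $\alpha\in Q$ is a root with $\res(\alpha)=0$, then $\alpha$ or $-\alpha$ is effective. Hence every root $\alpha\in Q$ with $\res(\alpha)\in\la\tau\ra$ lies in $V$.
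\end{lemma}

\begin{proof}
(a) As $D^2$ is odd, exactly one class in $D+\bbZ f$ has square $-1$. It is a $(-1)$-curve by \cite[Lemma 2.4]{DLPU}.

(b) Suppose that neither is effective. Serre duality gives $h^2(\alpha)=h^2(\alpha-f)=0$, and $\chi(\alpha)=0$ gives $h^1(\alpha)=0$. The sequence
\[
0\to\calO_S(\alpha-f)\to\calO_S(\alpha)\to\calO_{F_0}\to0
\]
then yields $h^1(\calO_{F_0})=0$, which is false. For the last assertion, subtract a multiple of $f$ and note that an effective divisor orthogonal to $f$ is supported on fibers.
\end{proof}

\begin{definition}
A Halphen surface is \emph{of Hesse type} if it has four fibers whose supports are of type $I_3$.
\end{definition}

A fibration and its jacobian have the same fiber types up to multiplicity \cite[Theorem 6.6]{LLR}. So this includes every Halphen surface whose jacobian is the Hesse surface.

For the rest of this section, $S$ has four fibers with supports of types $I_{n_1},\dots,I_{n_4}$, where $(n_i)=(3,3,3,3)$ or $(4,4,2,2)$. The second case is needed only in Section 7. The Euler numbers show that $F_0$ is smooth or is one of these four cycles. Let $R_{i,a}$, $a\in\bbZ/n_i$, be the components of the $i$-th cycle in cyclic order. Then $\sum_aR_{i,a}=m_if$, where $m_i=1$ if the cycle is $F_0$ and $m_i=m$ otherwise.

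The \emph{table} of a class $D$ is the array $d_{i,a}=D\cdot R_{i,a}$. It determines $D$ modulo $\bbZ f$. Its \emph{syndrome} is the word
\[
s(D)=\Big(\sum_a a\,d_{i,a}\Big)_{i}\in\Delta:=\bigoplus_i\bbZ/n_i .
\]
The integer tables with zero row sums form the dual lattice $\bar V^*$, and $s$ is the projection to the discriminant group $\bar V^*/\bar V$. Thus $T:=s(f^\perp)\cong f^\perp/V$, and a table with zero row sums comes from $f^\perp$ exactly when its syndrome is in $T$. The syndromes of the classes with $D\cdot f=1$ form a coset $\delta+T$, and every integer table with row sums $m_i$ and syndrome in $\delta+T$ comes from such a class. Lemma \ref{basic}(a) now gives the following form of \cite[Theorem 1]{LT}.

\begin{lemma}\label{tables}
The $(-1)$-curves of $S$ correspond bijectively to the tables of non-negative integers with row sums $m_i$ and syndrome in $\delta+T$.
\end{lemma}

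The shortest vectors of the class $j\in\{0,\dots,n-1\}$ in $\sfA_{n-1}^*/\sfA_{n-1}$ have squared length $j(n-j)/n$, and $\sfE_8$ is even. So for Hesse type, $T$ is a plane in $\bbF_3^4$ all of whose nonzero words have weight $3$, that is, three nonzero entries. For $(4,4,2,2)$ the group $T$ has order $8$, and its nonzero words are among
\begin{equation}\label{glue}
\begin{gathered}
(\pm1,\pm1,1,0),\quad (\pm1,\pm1,0,1),\\
(2,2,0,0),\quad (2,0,1,1),\quad (0,2,1,1).
\end{gathered}
\end{equation}
Since this $T$ is not cyclic, it contains the three involutions in the list. In both cases every nonzero word of $T$ is the syndrome of a root, whose $i$-th row vanishes whenever the $i$-th entry of the word does.

\begin{lemma}\label{obstruction}
Put $r=3$ for Hesse type. For $(4,4,2,2)$ put $r=2$ and assume that $F_0$ is smooth. Then $\cha\Bbbk\ne r$. If $r\mid m$, there is no class $D$ with $D\cdot f=1$ and $D\cdot\Lambda\subset r\bbZ$.
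\end{lemma}

\begin{proof}
We first check that $\ker(\res)=\Lambda$ (compare \cite[Theorem IV.5]{HM}). Let $\alpha\in Q$ and $\res(\alpha)=0$. If $s(\alpha)\neq0$, choose a root $\beta\in Q$ with the same syndrome. Then $\beta-\alpha\in\Lambda+\bbZ f$, so $\res(\beta)\in\la\tau\ra$. By Lemma \ref{basic}, $\beta\in V$, contrary to $s(\beta)\ne0$. Hence $\alpha\in\Lambda+jf$ for some $j$. As $\tau$ has order $m$, we get $m\mid j$ and $\alpha\in\Lambda$.

Put $e=2$ if $F_0$ is smooth and $e=1$ if it is a triangle. A finite subgroup of $\Pic^0(F_0)$ has $r$-rank at most $e$, and less than $e$ in characteristic $r$. The finite subgroup $Q/\Lambda$ maps onto $s(Q)$, which has $r$-rank $e$. So $\cha\Bbbk\neq r$. If $D$ existed, the map $\alpha\mapsto(\alpha\cdot D,s(\alpha))$ would send $Q/\Lambda$ onto $\bbZ/r\oplus s(Q)$, because $f\mapsto(1,0)$. This group has $r$-rank $e+1$.
\end{proof}

\section{The Hesse pencil and three families of configurations}

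Assume $\cha\Bbbk\neq3$, and let $\epsilon$ be a primitive cube root of unity. Every smooth plane cubic is projectively equivalent to a member
\[
C:\quad G=x_0^3+x_1^3+x_2^3+t\,x_0x_1x_2=0
\]
of the Hesse pencil \cite{AD}. We take $O=(0:1:-1)$ as origin and identify $C$ with $\Pic^0(C)$. The flexes form the group $C[3]\cong\bbF_3^2$. Translations by flexes are induced by the group $\Gamma\subset\mathrm{PGL}_3$ generated by the cyclic permutation of the coordinates and by $\mathrm{diag}(1,\epsilon,\epsilon^2)$. Each of the four subgroups of order $3$ in $\Gamma$ has three fixed points, the vertices of a triangle of the Hesse pencil.

Let $X_C\subset\bbP^3$ be the cyclic cubic surface $w^3=G$, and view $C$ as its plane section $w=0$. Its $27$ lines lie over the inflectional tangents, three through each flex.

\begin{definition}\label{types}
We consider the following surfaces.
\begin{itemize}
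\item[(i)] Let $3\nmid m$ and let $p\in C$ have order $m$. Blow up $\bbP^2$ at the nine points $p+C[3]$.
\item[(ii)] Let $3\mid m$ and let $p\in C$ have order $3m$. Blow up $X_C$ at the three points $p+\la mp\ra$.
\item[(iii)] Let $\zeta\in\Bbbk^*$ have order $m$. Blow up $\bbP^2$ at the nine points
\[
x_2=x_0^3+x_1^3=0,\qquad x_0=x_1^3+x_2^3=0,\qquad x_1=x_2^3+\zeta x_0^3=0 .
\]
\end{itemize}
\end{definition}

Let $h$ be the pull-back of the hyperplane class and let $e_j$ be the exceptional classes. Let $F_0$ be the proper transform of $C$, or of the coordinate triangle in type (iii). On the three sides, in the order above, we use the coordinates $u=-x_0/x_1$, $-x_1/x_2$, $-x_2/x_0$. By Menelaus' theorem we can identify $\Pic^0(F_0)$ with $\Bbbk^*$ so that $\res(dh-\sum c_je_j)=\prod u_j^{c_j}$, where $u_j$ is the coordinate of the $j$-th point. The points in (iii) are given by $u^3=1$, $u^3=1$, $u^3=\zeta$.

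\begin{proposition}\label{exist}
These are Halphen surfaces of Hesse type and index $m$. Every component $R$ of a non-multiple triangle satisfies $h\cdot R=m$.
\end{proposition}

\begin{proof}
The class $\tau$ equals $-9p$, $-3p$ and $\zeta$ respectively, so the index is $m$. Write $m=3k$ or $m=3k\pm1$. We exhibit mutually orthogonal triples of roots in $\ker(\res)$, such that each root has $h$-degree $m$ and each triple has sum $mf$. There will be four triples in types (i) and (ii), and three in type (iii).

(i) For each of the $12$ affine lines $\ell\subset C[3]$ put $\alpha_\ell=h-\sum_{y\in\ell}e_{p+y}$. Then $\res(\alpha_\ell)=-3p$. Take the roots
\begin{equation}\label{components}
kf\pm\alpha_\ell ,
\end{equation}
with the sign as in $m=3k\pm1$, and group them by parallel classes.

(ii) The lattice $K_{X_C}^\perp$ is $\sfE_6$, and each of its roots is a difference of two skew lines in exactly six ways. The deck transformation $\sigma$ preserves $\res$. It satisfies $1+\sigma+\sigma^2=0$ on $\sfE_6$, since the three lines through a flex form a plane section. For the same reason, a line through a flex $y$ is skew to exactly two lines through $y+mp$. So there are $27\cdot2/6=9$ roots $\alpha\in\sfE_6$ with $\res(\alpha)=mp$. No root of $\sfE_6$ has trivial restriction, because lines through the same flex meet.

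If $\alpha\ne\beta$ are among the nine roots, then $\alpha-\beta$ is therefore not a root, so $\alpha\cdot\beta\ge0$. From $\alpha\cdot(\beta+\sigma\beta+\sigma^2\beta)=0$ we see that their three $\sigma$-orbits are mutually orthogonal. The classes $kf+\alpha$ give three triples. The fourth is $kf+e_{j+1}-e_j$, $j\in\bbZ/3$, where $e_j$ lies over $p+jmp$.

(iii) If $m=3k$, take for each side the three roots $kf+e_i-e_j$ with both points on that side and $u_i=\zeta^ku_j$. If $m=3k\pm1$, choose $\eta\in\la\zeta\ra$ with $\eta^3=\zeta$. There are nine sets $\ell$ of three points, one on each side, with $\prod_{j\in\ell}u_j=\eta$. Together with the sides they are the lines of an affine plane of order $3$. Take the roots $kf\pm(h-\sum_{j\in\ell}e_j)$, grouped by parallel classes.

Let $V'\subset Q$ be generated by $f$ and these roots. By Lemma \ref{basic}, $V'\subset V$. Each triple spans a copy of $\sfA_2$ modulo $f$. So $Q/V'$ is $\sfE_8/\sfA_2^4$, of order $9$, in types (i) and (ii), and it is $\sfE_6/\sfA_2^3$, of order $3$, in type (iii). The group $\res(Q)$ contains $\la C[3],p\ra$ in types (i) and (ii), and all cube roots of $\zeta$ in type (iii). Its order is thus at least $9m$, respectively $3m$. Therefore $Q/V'\to\Pic^0(F_0)/\la\tau\ra$ is injective. This map kills $Q\cap V$, so $Q\cap V=V'$ and $\bar V\cong\sfA_2^4$.

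The four reducible fibers are then of type $I_3$ or $IV$, and the Euler numbers exclude $IV$. Our roots are effective by Lemma \ref{basic}, since $h$ is nef and positive on them. Each triple adds up to a reducible fiber. This fiber is not $mF_0$, because no root of $Q$ is supported on $F_0$. So it is a reduced triangle, and the three roots are its components.
\end{proof}

In type (i), formula \eqref{components} describes $12$ rational plane curves of degree $m=3k\pm1$. Each has multiplicity $k\pm1$ at three base points and $k$ at the other six. For $m=2$ they are the Chilean conics. The dual Hesse configuration found in \cite[Theorem 6.9]{DLPU} persists for all these $m$.

\begin{corollary}\label{dual}
In type \textup{(i)} the three nodes of each triangular fiber map to the vertices of a triangle of the Hesse pencil, and all four triangles occur.
\end{corollary}

\begin{proof}
The group $\Gamma$ acts on $S$. By \eqref{components}, a subgroup of order $3$ preserves each component of the fiber that corresponds to its direction. So it fixes the three nodes. These are not on the exceptional curves, because $\Gamma$ permutes the base points freely.
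\end{proof}

\section{Uniqueness}

Let $S$ be any Halphen surface of Hesse type. By Lemma \ref{obstruction}, $\cha\Bbbk\ne3$. Sums over $R$ run over the twelve curves $R_{i,a}$. For $\alpha\in f^\perp$ we have
\begin{equation}\label{three}
3\alpha+\sum_R(\alpha\cdot R)R\in\bbZ f,\qquad \alpha^2=-\frac13\sum_R(\alpha\cdot R)^2 .
\end{equation}
Indeed, the first class has zero table, and the second formula follows on intersecting it with $\alpha$. In particular, two $(-1)$-curves are disjoint exactly when the difference of their tables has sum of squares $6$.

\begin{definition}
A $(-1)$-curve $E$ is \emph{central} if it minimizes $\sum_R(E\cdot R)^2$ among all $(-1)$-curves of $S$.
\end{definition}

For $m=2$ and $F_0$ smooth, these are the curves meeting eight $(-2)$-curves that are used in \cite{DLPU}.

\begin{lemma}\label{central}
The central curves are pairwise disjoint. There are three of them if $3\mid m$ and $F_0$ is smooth, and nine otherwise. Their sum has the same intersection number with the three components of any one triangle.
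\end{lemma}

\begin{proof}
We use Lemma \ref{tables}. Among integer rows with sum $3k\pm1$, the sum of squares is least for the three cyclic shifts of $(k\pm1,k,k)$, and these have three different syndromes. Among rows with sum $3k$ it is least for $(k,k,k)$, of syndrome $0$. The next value is taken by the six permutations of $(k+1,k,k-1)$. They form two cyclic orbits, one of syndrome $1$ and one of syndrome $-1$.

Suppose $3\nmid m$. There is then exactly one central curve for each of the nine words of $\delta+T$. Two words differ in three places, so the two tables differ by a permutation of $(1,-1,0)$ in three rows. Hence the curves are disjoint. Each coordinate takes every value three times on $\delta+T$, which gives the last assertion.

Suppose $m=3k$. No word of $\delta+T$ vanishes at all places $i$ with $m_i=m$. Otherwise there would be a $(-1)$-curve with all these rows equal to $(m,0,0)$, against Lemma \ref{obstruction}.

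Let $F_0$ be smooth. The nine words of weight at most one represent the nine cosets of $T$. As $0\notin\delta+T$, this coset contains exactly one word of weight one. So there are three central curves. They have three rows $(k,k,k)$, and the remaining row runs through a cyclic orbit. Two such tables differ in that row by a permutation of $\pm(-2,1,1)$. Both assertions follow.

Let $F_0$ be the first triangle. The first row of a $(-1)$-curve is then a unit vector, determined by its syndrome. Forgetting the first coordinate maps $T$ bijectively onto a plane in $\bbF_3^3$ that contains no coordinate axis. The image of $\delta+T$ is a parallel plane missing the origin, so it meets each axis once. This gives three words, and each gives three central curves, which are disjoint as before. Two of the three words differ in exactly two of the last three places, hence also in the first. So tables belonging to different words differ by a permutation of $(1,-1,0)$ in three rows, and these curves are disjoint too. Each unit vector occurs three times as a first row, and the last assertion follows.
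\end{proof}

\begin{lemma}\label{cyclic}
Let $\cha\Bbbk\neq3$. Let $Y$ be a smooth cubic surface with a smooth plane section $C$, and suppose that every line of $Y$ passes through a flex of $C$. Then $(Y,C)\cong(X_C,C)$.
\end{lemma}

\begin{proof}
At most three lines pass through a point of $Y$. So three pass through each flex $y$, and the tangent plane section at $y$ has a triple point. Write $Y$ as $G+wq+w^2l+cw^3=0$, with $G$ in Hesse form. Choose affine coordinates $u,v$ on the plane $w=0$, centered at $y$, in which $G$ equals $v(1+\beta u+\beta'v)$ plus cubic terms. The tangent plane is $v=-q(y)w$. On it the quadratic part of the equation of $Y$ is
\begin{equation}\label{quadratic}
\big(q_u(y)-\beta q(y)\big)\,uw+\big(\beta'q(y)^2-q_v(y)q(y)+l(y)\big)\,w^2 .
\end{equation}

The requirement that \eqref{quadratic} be a multiple of $w^2$ is a nontrivial linear condition on $q$, independent of the choice of $u,v$. The quadratic forms satisfying it at all nine flexes form a $\Gamma$-invariant space $W$ of dimension less than $6$. The commutator of the two matrices generating $\Gamma$ acts on $W$ as a primitive cube root of unity, and it has determinant $1$ there. So $3\mid\dim W$.

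The cones $G(x+wn)=0$, $n\in\Bbbk^3$, satisfy the requirement. Hence $W$ contains the three partial derivatives of $G$, and is their span. Since $q\in W$, a substitution $x\mapsto x-wn$ makes $q=0$. Now \eqref{quadratic} shows that $l$ vanishes at the nine flexes. So $l=0$, and $c\neq0$ by smoothness.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a Halphen surface of Hesse type and index $m\ge2$. Then $\cha\Bbbk\ne3$, and the contraction $\pi\colon S\to Y$ of the central curves presents $S$ as one of the surfaces of Definition \ref{types}:
\begin{itemize}
\item of type \textup{(i)} if $F_0$ is smooth and $3\nmid m$;
\item of type \textup{(ii)} if $F_0$ is smooth and $3\mid m$;
\item of type \textup{(iii)} if $F_0$ is a triangle.
\end{itemize}
Up to isomorphism of the target, $\pi$ is the only birational morphism from $S$ to the plane or to a smooth cubic surface under which every $R_{i,a}$ has degree $m_i$. In particular, $S$ has a plane model in which the twelve components have the same degree if and only if it is of type \textup{(i)}.
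\end{theorem}

\begin{proof}
Let $E_j$ be the central curves and put $p_j=\pi(E_j)$. These are distinct points. If there are nine, then $Y$ has Picard number one, so $Y=\bbP^2$. The class $H$ of a line then satisfies $3H=f+\sum E_j$. If there are three, put $H=-\pi^*K_Y=f+\sum E_j$, so that $H^2=3$. In both cases $H\cdot f=3$, and Lemma \ref{central} gives $H\cdot R_{i,a}=m_i$. Intersecting the first class in \eqref{three} with $H$, we find
\begin{equation}\label{key}
3\alpha+\sum_R(\alpha\cdot R)R=(\alpha\cdot H)f\qquad\text{for all }\alpha\in f^\perp .
\end{equation}
In particular,
\begin{equation}\label{torsion}
3\res(E_j-E_{j'})=0\qquad\text{whenever }E_j-E_{j'}\in Q .
\end{equation}
Since $E_j\cdot F_0=1$, the map $\pi$ embeds $F_0$, and the $p_j$ are smooth points of its image.

Suppose that $F_0$ is smooth and $3\nmid m$. Then $C=\pi(F_0)$ is a smooth plane cubic. By \eqref{torsion} the nine points form a coset $p+C[3]$. The class $H-3E_j$ lies in $f^\perp$ and has syndrome $0$, so it lies in $V$. Hence $-3p=\res(H-3E_j)\in\la\tau\ra$, and $3mp=0$. After adding a flex to $p$ we have $mp=0$. As $\tau=-9p$ has order $m$, so does $p$. This is type (i).

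Suppose that $F_0$ is a triangle. Its components have degree $1$, so they map to the sides of a triangle of lines. Each side contains three of the $p_j$. Take this as the coordinate triangle. By \eqref{torsion}, the three points on a side have the same value of $u^3$. Scaling the coordinates makes the three values $1,1,\zeta$. Then $\zeta=\tau$ has order $m$. This is type (iii).

Suppose that $F_0$ is smooth and $m=3k$. The class $H$ is positive on all components of fibers. On any other irreducible curve $Z\ne E_1,E_2,E_3$ we have $H\cdot Z\ge f\cdot Z>0$. So $-K_Y$ is ample, $Y$ is a smooth cubic surface, and $C=\pi(F_0)$ is a smooth plane section.

Let $L$ be the pull-back of a line of $Y$ and put $\alpha=H-3L$. Then $\alpha\cdot f=\alpha\cdot H=0$, and $\alpha\cdot R=3(k-L\cdot R)$. Dividing \eqref{key} by $3$ shows that $\alpha\in\Lambda$. Thus $\res(H-3L)=0$, which says that the line meets $C$ at a flex. By Lemma \ref{cyclic}, $Y=X_C$.

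By the proof of Lemma \ref{central}, for $j\ne j'$ the table of $E_j-E_{j'}$ is, up to sign, the table of a component $R$. Intersecting with $H$ gives $E_j-E_{j'}=\pm(R-kf)$, so $p_j-p_{j'}=\mp k\tau$. The three points are therefore a coset $p+\la k\tau\ra$, and $\tau=-(p_1+p_2+p_3)=-3p$. Since $3p$ has order $m$ and $3\mid m$, the point $p$ has order $3m$. Finally $k\tau=-mp$. This is type (ii).

For uniqueness, let $H'$ be the hyperplane class of another morphism as in the statement. It has the same table as $H$, so $H'=H+tf$ with $t\in\bbZ$, and $H'^2=H^2+6t$. Both squares belong to $\{1,3\}$, so $t=0$. In any plane model the $i$-th triangle has degree $3m_i$. Twelve equal degrees thus force $F_0$ to be smooth and all degrees to be $m$. This gives the last assertion.
\end{proof}

By Proposition \ref{exist} and the uniqueness just proved, the exceptional curves in Definition \ref{types} are always the central curves.

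\begin{remark}
In type (ii) one can balance three of the four triangles in the plane. For a root $\alpha\in\sfE_6$ with $\res(\alpha)=mp$, the class $h+\alpha$ is that of a twisted cubic, and it defines a birational morphism $X_C\to\bbP^2$. In this model nine components have degree $m$, and the remaining three have degrees $m-2$, $m+1$, $m+1$.
\end{remark}

\section{Explicit formulas}

We start with type (i). For $x,v\in\Bbbk^3$ consider the Moore matrix
\[
M(x,v)=\begin{pmatrix}
x_0v_0&x_2v_2&x_1v_1\\
x_1v_2&x_0v_1&x_2v_0\\
x_2v_1&x_1v_0&x_0v_2
\end{pmatrix}.
\]
Its determinant is $v_0v_1v_2\sum x_i^3-x_0x_1x_2\sum v_i^3$. We use the same symbol for a point of $C$ and for a coordinate vector of it; sums of points always refer to the group law.

Let $x,v\in C$, with $x$ not a flex. Then $M(x,v)$ has rank $2$, since $\det M(x,\cdot)$ defines the smooth curve $C$. Its kernel is the point $v+x$. This is the addition law of a Hesse cubic, see \cite[Theorem 4]{Frium} and \cite[\S2]{BP}; it passes to characteristic $2$ by specialization. The trilinear form $u^{T}M(x,v)z$ is invariant under cyclic permutations of $u,v,z$. It follows that the left kernel of $M(x,v)$ is $v-x$, and that for $z\in C$
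\begin{equation}\label{line}
\text{the linear form }u\mapsto u^TM(x,v)z\text{ vanishes at }v-x\text{ and }z+x.
\end{equation}

Traces of periodic matrix products were used by Joshi and Roffelsen \cite{JR} to obtain first integrals of a $q$-Painlev\'e equation at roots of unity. The kernel vectors in the next proof are suggested by the role of Moore matrices in Sklyanin algebras \cite{ATV}. We write $B^\#$ for the adjugate of a matrix $B$.

\begin{theorem}\label{trace}
Let $p\in C$ have order $m$, with $3\nmid m$, and let $a=(0:1:-\epsilon)$. Put $A_j=M(x,a+3jp)$ and $B_j=M(x,-3jp)$, and
\[
\Phi(x)=\tr\big(A_1B_1^\#A_2B_2^\#\cdots A_mB_m^\#\big).
\]
The Halphen pencil of type \textup{(i)} is $\lambda\Phi+\mu G^m=0$. The curve $\Phi=0$ is one of its four members that split into three curves of degree $m$.
\end{theorem}

\begin{proof}
Write $a_j=a+3jp$ and $b_j=-3jp$, with indices modulo $m$. The form $\Phi$ has degree $3m$. We use repeatedly that $a\notin\la p\ra$, which holds because $a$ has order $3$.

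Let $N(\lambda)$ be the $3m\times3m$ matrix of the linear system
\[
B_j\xi_j-A_{j+1}\xi_{j+1}=0\quad(1\le j<m),\qquad B_m\xi_m-\lambda A_1\xi_1=0 .
\]
For arbitrary matrices $A_j$ and invertible matrices $B_j$ one has
\[
\det N(\lambda)=\prod_j\det B_j\cdot\det\big(I-\lambda B_1^{-1}A_2B_2^{-1}A_3\cdots B_m^{-1}A_1\big).
\]
So the coefficient of $\lambda$ in $\det N(\lambda)$ is $-\Phi$. This is a polynomial identity, valid without invertibility.

Let $x$ be a base point, so that $3x=3p$. The point $a_j+x$ spans $\ker A_j$, and $b_{j+1}+x$ spans $\ker B_{j+1}$. By \eqref{line}, the linear forms given by $B_j(a_j+x)$ and by $A_{j+1}(b_{j+1}+x)$ both vanish at
\[
b_j-x=b_{j+1}+2x\qquad\text{and}\qquad a_j+2x=a_{j+1}-x .
\]
These points are distinct, so the two forms are linearly dependent. Hence for each $j$ the system has a nonzero solution with $\xi_j\in\ker A_j$, $\xi_{j+1}\in\ker B_{j+1}$ and all other $\xi_i=0$. These $m$ solutions are independent, because $\ker A_j\ne\ker B_j$. So $N(\lambda)$ has corank at least $m$ at $x$, and its determinant vanishes there to order at least $m$. As this holds for every $\lambda$, the form $\Phi$ is a section of $mf$.

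Now let $x$ be a general point of $C$. Then $B_j^\#$ is a nonzero multiple of $(b_j+x)(b_j-x)^T$. So $\Phi(x)$ is a nonzero multiple of
\[
\prod_j\,(b_j-x)^TA_{j+1}(b_{j+1}+x).
\]
The linear form given by $A_{j+1}(b_{j+1}+x)$ is nonzero. By \eqref{line} its zeros on $C$ are $a_{j+1}-x$, $b_{j+1}+2x$ and the residual point $-a-x$. None of these is $b_j-x$. Hence $\Phi$ does not vanish identically on $C$, and $\Phi$ and $G^m$ span the pencil.

Finally, $B_m=M(x,O)$ has kernel $x$ for every $x\in\bbP^2$, so the columns of $B_m^\#$ are multiples of $x$. Also
\[
A_mx=M(x,a)x=(1-\epsilon)(x_1x_2,\,x_0x_1,\,x_0x_2)^T .
\]
So $\Phi$ vanishes at the coordinate vertices. By Corollary \ref{dual}, the member through these points is a triangular fiber.
\end{proof}

By the same corollary, the other three reducible members are those through $(1:1:1)$, $(1:1:\epsilon)$ and $(1:1:\epsilon^2)$. For $m=2$ and $p=(c:1:1)$, the form $\Phi$ is proportional to
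\[
(cx_0^2-x_1x_2)(cx_1^2-x_0x_2)(cx_2^2-x_0x_1),
\]
and we recover the Chilean pencil.

Types (ii) and (iii) are covered by a determinant that does not use the triangles at all. It is modelled on the three-term Lax equation of the elliptic Painlev\'e equation \cite{Yamada}.

Let $S$ be a Halphen surface of index $m$, and let $|D|$ be a conic bundle on it, so that $D^2=0$ and $D\cdot f=2$. Suppose we are given distinct smooth members $D_j$, $j\in\bbZ/m$, such that $D_j$ meets $F_0$ in two distinct points $z_j,z_j'$ and $\calO_{F_0}(z_j-z_{j-1})\cong\tau$. If $F_0$ is smooth, one can take any conic bundle and $z_j=z_0+j\tau$ with $z_0$ general. In type (ii), for instance, take the conics residual to a line of $X_C$. In type (iii), take the lines through a base point, with $z_0$ general on another side. Let $g$ and $l_j$ be equations of $F_0$ and $D_j$.

\begin{proposition}\label{determinant}
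There are sections $c_j$ of $f+D$ which cut out $z_j+z_{j-1}'$ on $F_0$, $2z_j$ on $D_j$, and $2z_{j-1}'$ on $D_{j-1}$. There are constants $\gamma_j$ with $c_jc_{j+1}=\gamma_jg^2l_{j-1}l_{j+1}$ on $D_j$. Let $P$ be the $m\times m$ matrix with entries
\[
P_{j,j-1}=g\,l_j,\qquad P_{j,j}=c_j,\qquad P_{j,j+1}=\gamma_jg\,l_{j-1}\qquad(j\in\bbZ/m)
\]
and zeros elsewhere, the two off-diagonal terms being added if $m=2$. Then $\det P/(l_1\cdots l_m)$ and $g^m$ span the Halphen pencil.
\end{proposition}

\begin{proof}
On $F_0$ the class $f+D$ restricts to $\tau+z_{j-1}+z_{j-1}'\sim z_j+z'_{j-1}$. Since $H^1(S,D)=0$, a section with this divisor lifts to a section $c_j$ on $S$. The section $gl_{j-1}$ vanishes on $F_0$ and on $D_{j-1}$, and its restriction to $D_j$ has a simple zero at $z_j$. Adding a multiple of it makes $c_j|_{D_j}$ vanish twice at $z_j$. This restriction has degree $2$ and is nonzero at $z_j'$, so its divisor is $2z_j$. A multiple of $gl_j$ takes care of $D_{j-1}$ in the same way.

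On $D_j$ both $c_jc_{j+1}$ and $g^2l_{j-1}l_{j+1}$ have divisor $2z_j+2z_j'$, which gives $\gamma_j$. Along $D_j$, the rows $j,j+1$ of $P$ are supported in the columns $j,j+1$, and the corresponding minor vanishes. Thus every $l_j$ divides $\det P$, and the quotient by $\prod l_j$ is a section of $mf$. On $F_0$ it equals $\prod c_j/\prod l_j\neq0$, so it is independent of $g^m$.
\end{proof}

Each $c_j$ is found by linear algebra in the space $H^0(S,f+D)$, whose dimension is $4$ for every $m$.

\section{Other jacobian fibrations}

In type (i) the base points form a free orbit of a group of order nine. This feature extends to every jacobian fibration. Recall that the Mordell--Weil group of the jacobian acts on a Halphen surface by translations.

\begin{theorem}\label{orbit}
Let $S$ be any Halphen surface of index $m$. Let $\calG$ be a finite subgroup of the Mordell--Weil group, of order $n$ prime to $m$. Then $S$ is, $\calG$-equivariantly, the blow-up of a free orbit on a weak del Pezzo surface of degree $n$.
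\end{theorem}

\begin{proof}
Translation by $a\in\calG$ changes a divisor class of degree $d$ on the generic fiber by $da$. A $(-1)$-curve has degree $m$, so $\calG$ acts freely on the set of $(-1)$-curves. It suffices to find an orbit $E_1,\dots,E_n$ of disjoint ones, because $f+\sum E_j$ is then nef of square $n$.

Suppose there is none, so that $S$ is $\calG$-minimal. A minimal rational $\calG$-surface is a del Pezzo surface, or has an invariant conic bundle and invariant Picard rank $2$ (\cite{Isk}; see also \cite{DM}). As $K_S^2=0$, we are in the second case. The class of a conic has degree $2m$ on the generic fiber, so $2\calG=0$ and $n$ divides $4$.

Moreover $(f^\perp)^{\calG}=\bbZ f$. The group $\calG$ acts trivially on $f^\perp/V$, so $S$ is extremal. It acts transitively on the components of each fiber, since otherwise the sum over an orbit would be an invariant class in $f^\perp$ of negative square. So each reducible fiber has two or four components. Rank $8$ and the Euler numbers leave only $2I_4+2I_2$. At least one $I_4$ is not multiple, and translations act on its components by rotations. A group of exponent $2$ cannot do this transitively.
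\end{proof}

The coprimality cannot be dropped. Take a Halphen surface with $3\mid m$ and $F_0$ smooth whose jacobian is the Hesse surface. Its Mordell--Weil group $(\bbZ/3)^2$ is transitive on the components of each triangle. An equivariant plane model would therefore have twelve equal degrees, against Theorem \ref{main}.

\section{Applications}

Write $\Aut(C,\tau)$ for the group of automorphisms of $C$ that fix $O$ and $\tau$.

\begin{proposition}\label{aut}
Surfaces of types \textup{(i)} and \textup{(ii)} are classified by the isomorphism class of $(C,\tau)$, and $|\Aut(S)|=9\,|\Aut(C,\tau)|$. This equals $9$ for $m\ge4$. Surfaces of type \textup{(iii)} are classified by $\{\zeta,\zeta^{-1}\}$, and $|\Aut(S)|$ is $27$ for $m\ge3$ and $54$ for $m=2$.
\end{proposition}

\begin{proof}
An isomorphism preserves $F_0$ and the central curves. So it is the same as a projective isomorphism of the models that respects $\pi(F_0)$ and the points blown up. The projective isomorphisms between smooth cubics are the maps $x\mapsto\varphi(x)+y$, with $\varphi$ a group isomorphism and $y$ a flex. This settles type (i), where $\tau=-9p$ determines $p$.

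In type (ii), each such map has exactly three lifts to the cubic surfaces. Indeed, $(x,w)\mapsto(x+wn,\lambda w)$ preserves $X_C$ only if $n=0$ and $\lambda^3=1$. There are three sets $p+\la mp\ra$ with $-3p=\tau$, and $C[3]$ permutes them transitively. This gives the classification and the order $3\cdot3\cdot|\Aut(C,\tau)|$. If $\varphi\ne\pm1$ then $\deg(1-\varphi)\le3$, so no $\varphi\neq1$ fixes a point of order at least $4$.

In type (iii) the isomorphisms are monomial matrices. Nine diagonal ones preserve the base points. An even permutation of the coordinates preserves $\zeta$, and an odd one inverts it. Point sets with the same $\zeta$ differ by a diagonal matrix.
\end{proof}

For $m=2$ the order is $18$, as stated in \cite[Corollary 4.2 and Remark 4.3]{DLPU}, with two exceptions not noted there. It is $36$ when $\tau$ is fixed by an automorphism of $C$ of order $4$, and $54$ in the degenerate case.

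\begin{proposition}\label{count}
Put $N=\binom{m+2}{2}$. The number of $(-1)$-curves on a Halphen surface of Hesse type and index $m$ is as follows.
\[
\begin{array}{c|cc}
&3\nmid m&3\mid m\\ \hline
F_0\text{ smooth}&N^4/9&(N^4-N)/9\\
F_0\text{ a triangle}&N^3/3&(N^3-1)/3
\end{array}
\]
\end{proposition}

\begin{proof}
The words of $T$ have weight $0$ or $3$, so $T$ is its own orthogonal complement in $\bbF_3^4$. By Lemma \ref{tables} and the orthogonality of characters, the number is
\[
\frac19\sum_{t\in T}\omega^{-t\cdot\delta}\prod_i\chi_i(t_i).
\]
Here $\omega$ is a primitive complex cube root of unity, and $\chi_i(c)$ is the coefficient of $z^{m_i}$ in $\prod_{a\in\bbZ/3}(1-\omega^{ac}z)^{-1}$. So $\chi_i(0)=\binom{m_i+2}2$, while $\chi_i(\pm1)$ is $1$ if $3\mid m_i$ and $0$ otherwise.

If $3\nmid m$, only $t=0$ contributes. If $3\mid m$ and $F_0$ is smooth, then $\delta\notin T$, and the nonzero words contribute $-N$ to the sum. If $3\mid m$ and $F_0$ is the first triangle, the only nonzero words that contribute are the two with $t_1=0$. They satisfy $t\cdot\delta\neq0$ by the proof of Lemma \ref{central}, so together they contribute $-3$.
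\end{proof}

For $m=2$ and $F_0$ smooth this is the number $144$ of \cite{LT,DLPU}.

In \cite[Remark 6.13]{DLPU} it is asked how large the intersection number of two $(-1)$-curves on an extremal Halphen surface can be. The answer rests on the same obstruction, Lemma \ref{obstruction}, that produced the cubic surfaces.

\begin{theorem}\label{maximal}
Any two $(-1)$-curves $E,E'$ on an extremal Halphen surface of index $m\ge2$ satisfy
\[
E\cdot E'\le\left\lfloor\frac{3m^2-2m+1}{2}\right\rfloor .
\]
The bound is attained on every such surface with fibers $2I_4+2I_2$ and $F_0$ smooth.
\end{theorem}

In characteristic zero such surfaces exist for every $m$. They are torsors \cite[Chapter 4]{CDL} under the surface $X_{4422}$ of \cite{MP}.

\begin{proof}
We have $2+2E\cdot E'=-(E-E')^2=\sum_i\nu_i$, where $\nu_i$ is the squared length of the projection of $E-E'$ to the $i$-th irreducible summand of $\bar V$. We must show that $\sum\nu_i\le3m^2-2m+3$.

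The intersection numbers of a $(-1)$-curve with the components of a reducible fiber define a point of the fundamental alcove dilated by $m$, or by $1$ for $F_0$. The vertices of the alcove are $0$ and the fundamental weights divided by the coefficients of the highest root. From the tables in \cite{Bou}, its squared diameter is $\lfloor n^2/4\rfloor/n$ for $\sfA_{n-1}$, $n/4$ for $\sfD_n$, and $4/3$, $3/2$, $1$ for $\sfE_6$, $\sfE_7$, $\sfE_8$. Of the root sublattices of rank $8$ in $\sfE_8$, the Euler numbers exclude $\sfA_1^8$ and $\sfD_4\sfA_1^4$. For the other thirteen, the squared diameters add up as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccccccc}
\sfE_8&\sfD_8&\sfA_8&\sfE_7\sfA_1&\sfE_6\sfA_2&\sfD_5\sfA_3&\sfD_4^2\\
1&2&20/9&2&2&9/4&2\\ \hline
\sfA_4^2&\sfA_7\sfA_1&\sfD_6\sfA_1^2&\sfA_5\sfA_2\sfA_1&\sfA_2^4&\sfA_3^2\sfA_1^2&\\
12/5&5/2&5/2&8/3&8/3&3&
\end{array}
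\]
For the last lattice with $F_0$ reducible we get $\sum\nu_i\le(5m^2+1)/2\le8m^2/3$. Now
\[
3m^2-2m+3-\tfrac83m^2=\tfrac13(m-3)^2\ge0 .
\]
So only the case $(4,4,2,2)$ with $F_0$ smooth remains.

Let $u$ be a row of the table of $E-E'$. Define its \emph{defect} as $m^2/2-\nu$ for a fiber $I_2$, and as $m^2-\nu$ for a fiber $I_4$. For $I_2$ we have $\nu=u_0^2/2$, so the defect is $0$, or $m-\frac12$, or at least $2m-2$. For $I_4$ we have $u_0+u_2=-(u_1+u_3)$ and
\[
4\nu=(u_0-u_2)^2+(u_1-u_3)^2+(u_1+u_3)^2 .
\]
Define $t$ by $2m-t=\max(|u_0|+|u_2|,\,|u_1|+|u_3|)$. As $\sum|u_a|\le2m$,
\[
4\nu\le(2m-t)^2+2\min(t,2m-t)^2 .
\]
If $t=0$ the defect is $0$. If $t=1$ it is exactly $m-\frac34$. If $2\le t\le m$ it is at least $t(m-3t/4)$, a strictly concave function of $t$ with end values $2m-3$ and $m^2/4$. If $t>m$ it exceeds $m^2/4$. Since
\[
m^2/4-(2m-4)=(m-4)^2/4,
\]
the defect exceeds $2m-4$ whenever $t\ge2$, with one exception: $m=t=4$, and $u$ has just two nonzero entries $4,-4$. The exceptional defect is $4$. In this case, and whenever a defect is $0$, the corresponding row of $E$ has a single nonzero entry $m$.

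Suppose the bound fails. Then the sum of the defects, which is the integer $3m^2-\sum\nu_i$, is at most $2m-4$. A defect $m-\frac12$ or $m-\frac34$ cannot occur. Indeed, by integrality there would be a second one, and their sum is too large. So all entries in the table of $E$ are $0$ or $m$. For even $m$ this contradicts Lemma \ref{obstruction}. For odd $m$ all defects vanish, so $2+2E\cdot E'=3m^2$ is odd, which is absurd.

It remains to attain the bound, using Lemma \ref{tables}. Call a pair of rows \emph{opposite} if it is $(m,0,0,0),(0,0,m,0)$ or $(m,0),(0,m)$. Such a pair has defect $0$.

Let $m$ be odd. Take opposite pairs in rows $1$, $3$ and $4$. In row $2$ take $(m,0,0,0)$ and $(0,2,m-2,0)$, of defect $2m-3$. The two syndromes differ by $(2,0,1,1)\in T$. Shifting a row cyclically in both tables adds the unit $m$ to that entry of both syndromes. So we can move both syndromes into $\delta+T$. This gives two $(-1)$-curves with $\sum\nu_i=3m^2-2m+3$.

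Let $m$ be even. Every word of $2\Delta$ is the syndrome of a table with even entries and row sums $m$. So $\delta\notin2\Delta+T$ by Lemma \ref{obstruction}. There are six cosets of $T$ outside $2\Delta+T$. By \eqref{glue} they are represented by
\[
(\pm1,0,0,0),\quad(0,\pm1,0,0),\quad(0,0,1,0),\quad(0,0,0,1).
\]
Reversing the order of a cycle if necessary, we may assume that the only nonzero entry of $\delta$ is $1$. In that row take $(m-1,1,0,0),(0,0,m-1,1)$, or $(m-1,1),(1,m-1)$. Both rows have syndrome $1$, and the defect is $2m-2$. In the other rows take opposite pairs, which have syndrome $0$. This gives $\sum\nu_i=3m^2-2m+2$.
\end{proof}

\begin{remark}
For $m=2$ the bound is $4$. It is also attained on the Chilean surfaces, for which \cite[Remark 6.13]{DLPU} reports the value $3$. Number the base points so that $\{1,2,3\}$ is an affine line. The classes $4h-3e_1-e_2-\dots-e_9$ and $3h-2e_2-e_4-\dots-e_9$ are non-negative on the conics \eqref{components}. So they are $(-1)$-curves, and their intersection number is $4$.
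\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} M. Artebani and I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. \textbf{55} (2009), 235--273.

\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem{Barth} W. Barth, \emph{K3 surfaces with nine cusps}, arXiv:alg-geom/9709031.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{BP} R.-O. Buchweitz and A. Pavlov, \emph{Moore matrices and Ulrich bundles on an elliptic curve}, arXiv:1511.05502.

\bibitem{CD} S. Cantat and I. Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. \textbf{25} (2012), 863--905.

\bibitem{CDL} F. Cossec, I. Dolgachev and C. Liedtke, \emph{Enriques Surfaces I}, Springer.

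\bibitem{DLPU} I. Dolgachev, A. Laface, U. Persson and G. Urz\'ua, \emph{Chilean configuration of conics, lines and points}, arXiv:2008.09627.

\bibitem{DM} I. Dolgachev and G. Martin, \emph{Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics}, arXiv:2101.05246.

\bibitem{Frium} H. R. Frium, \emph{The group law on elliptic curves on Hesse form}, Finite Fields with Applications to Coding Theory, Cryptography and Related Areas, Springer, 2002, 123--151.

\bibitem{HM} B. Harbourne and R. Miranda, \emph{Exceptional curves on rational numerically elliptic surfaces}, J. Algebra \textbf{128} (1990), 405--433.

\bibitem{Isk} V. A. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Math. USSR-Izv. \textbf{14} (1980), 17--39.

\bibitem{JR} N. Joshi and P. Roffelsen, \emph{Arithmetic dynamics of a discrete Painlev\'e equation}, arXiv:2508.18578.

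\bibitem{KRS} D. Kohel, X. Roulleau and A. Sarti, \emph{A special configuration of $12$ conics and generalized Kummer surfaces}, arXiv:2004.11421.

\bibitem{LT} A. Laface and D. Testa, \emph{On minimal rational elliptic surfaces}, arXiv:1502.00275.

\bibitem{LLR} Q. Liu, D. Lorenzini and M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem{MP} R. Miranda and U. Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. \textbf{193} (1986), 537--558.

\bibitem{PS} P. Pokora and T. Szemberg, \emph{Conic-line arrangements in the complex projective plane}, arXiv:2002.01760.

\bibitem{Yamada} Y. Yamada, \emph{A Lax formalism for the elliptic difference Painlev\'e equation}, SIGMA \textbf{5} (2009), 042.

\bibitem{Zan} A. Zanardini, \emph{Explicit constructions of Halphen pencils}, arXiv:2008.08128.

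\end{thebibliography}

\end{document}
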